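\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}

\begin{document}

\baselineskip=15pt

\title[Bergman kernel and level curves of the Green function]
{Estimates for the Bergman kernel\\
via level curves of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\l ocki and Zwonek bounded the Bergman kernel of a plane domain
from above in terms of logarithmic capacity, and extended the Suita
inequality to higher derivatives. We give short proofs of these
estimates by integrating over level curves of the Green function.
The upper bound comes with a better constant. The sharp lower bound,
which contains the Suita conjecture, is deduced from Stokes' theorem
and the Cauchy--Schwarz inequality applied to one harmonic function.
No $L^2$-estimate for $\bar\partial$ and no variational formula
is used.
\end{abstract}

\maketitle

\section{Introduction}

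By a theorem of Carleson \cite{C}, a domain
$\Omega\subsetneq\mathbb C$ carries a nonzero square integrable
holomorphic function exactly when $\mathbb C\setminus\Omega$ is not
polar. The main result of B\l ocki and Zwonek \cite{BZ} is a two-sided
quantitative form of this fact, stated as Theorems
\ref{thm1}--\ref{thm3} below. Our aim is to prove it in a simpler way.

For $w\in\Omega$ and $j=0,1,\dots$ the quantities to be compared are
  $$K^{(j)}_\Omega(w)=\sup\{|f^{(j)}(w)|^2\colon
     f\in\mathcal O(\Omega),\ \|f\|\leq 1,\ f(z)=O(|z-w|^j)\}$$
and the logarithmic capacity
  $$c_\Omega(w)=\lim_{z\to w}\frac{e^{G_\Omega(z,w)}}{|z-w|}.$$
Here $\|\cdot\|$ is the norm of $L^2(\Omega)$ and $G_\Omega$ is the
negative Green function. If the complement is polar, then
$G_\Omega\equiv-\infty$ and $c_\Omega\equiv 0$. The function
$K_\Omega=K^{(0)}_\Omega$ is the Bergman kernel on the diagonal.
We write $\Delta(w,r)$ for the open disc and $\delta_\Omega(w)$ for
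the distance from $w$ to $\partial\Omega$. Comparison with a disc gives
$\delta_\Omega c_\Omega\leq 1$. We read $1/0$ as $\infty$ and
$1/\infty$ as $0$.

The first two estimates are upper bounds:

\begin{thm}\label{thm1}
If $w\in\Omega$ and $0<r\leq\delta_\Omega(w)$, then
  $$K_\Omega(w)\leq\frac 1{2\pi r^2M},\ \ \ \text{where}\ \
    M=-\sup_{\Delta(w,r)}G_\Omega(\cdot,w).$$
\end{thm}

\begin{thm}\label{thm2}
At every $w\in\Omega$
  $$K_\Omega(w)\leq\frac{2/\pi}{\delta_\Omega(w)^2
      \log\left(1/(\delta_\Omega(w)c_\Omega(w))\right)}.$$
\end{thm}

The constant found in \cite{BZ} is $(11+5\sqrt 5)/(4\pi)=1.76\ldots$,
whereas $2/\pi=0.63\ldots$ As in \cite{BZ}, the proof starts from the
Cauchy formula. There one then solves an auxiliary Dirichlet problem in
$\Omega\setminus\overline\Delta(w,r)$ and estimates the energy of
the solution by comparing normal derivatives. Both steps disappear
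if the Cauchy formula is written on level curves of the Green function.
What remains is a length-area argument of the classical kind
(see \cite{A}).

The deeper half of the result is the lower bound, which is an equality
at the center of a disc:

\begin{thm}\label{thm3}
At every $w\in\Omega$ and for every integer $j\geq 0$
  $$K^{(j)}_\Omega(w)\geq\frac{j!\,(j+1)!}\pi\,c_\Omega(w)^{2j+2}.$$
\end{thm}

The case $j=0$ is the conjecture of Suita \cite{S}, settled by
B\l ocki \cite{Binv}; see Guan and Zhou \cite{GZ} for Riemann surfaces
and the case of equality. The proofs in \cite{Binv} and \cite{BZ} rest
on a twisted $L^2$-estimate for $\bar\partial$ with specially designed
weights and cut-off functions. Shorter arguments for $j=0$ pass through
several variables. They use either the tensor power trick \cite{Blb} or,
following Lempert (see \cite{BL}), the convexity in $t$ of
$\log K_{\{G_\Omega(\cdot,w)<t\}}(w)$, which comes from the
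Maitani--Yamaguchi theorem \cite{MY}. Deng, Huang and Liu \cite{DHL}
have recently derived this convexity within the plane, from the first
and second Hadamard variations and a study of the critical levels.
Weighted versions of Theorem \ref{thm3} follow from the concavity of
minimal $L^2$ integrals \cite{GMY}. There is also a new, very short
proof of the disc case of the sharp Ohsawa--Takegoshi theorem \cite{WL},
based on H\"ormander's estimate.

Our proof of Theorem \ref{thm3} needs none of these tools and is
the same for all $j$. We take a harmonic function $u$ with a pole at $w$
and zero boundary values, such that $\overline{u_{\bar z}}$ is a
competitor for $K_\Omega^{(j)}(w)$. This way of producing kernel
functions goes back to Bergman and Schiffer (see \cite{B}). We then
compare the energy of $u$ with its quadratic means on a family of
curves, as in Carleman's method \cite{Cm} and in Almgren's frequency
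function. The step which seems to be new is to keep the energies of
$u_z$ and $u_{\bar z}$ apart. Each satisfies its own differential
inequality, and their logarithmic mean yields the sharp constant.
The closest argument we know is due to Ransford \cite[Lemma 2.1]{R},
who uses Green's formula to obtain a sharp bound, in terms of capacity,
for the Dirichlet integral of a holomorphic function.

The other topics of \cite{BZ}, namely the Laplacian of
$\log K_\Omega^{(j)}$ and the volume of sublevel sets of the Green
function, are not discussed here.

\section{Proofs of the upper bounds}

We begin with a reduction and two formulas which serve for all
three theorems.

It is enough to consider bounded $\Omega$ with $C^\infty$ boundary.
Indeed, exhaust $\Omega$ by an increasing sequence of such domains
$\Omega_n\ni w$. By Harnack's theorem the harmonic functions
$G_{\Omega_n}(z,w)-\log|z-w|$ decrease locally uniformly to
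$G_\Omega(z,w)-\log|z-w|$, which may be identically $-\infty$. Thus
$c_{\Omega_n}(w)\to c_\Omega(w)$, and clearly
$\delta_{\Omega_n}(w)\to\delta_\Omega(w)$. Moreover
$K^{(j)}_{\Omega_n}(w)\geq K^{(j)}_\Omega(w)$, and Montel's theorem
with Fatou's lemma gives $K^{(j)}_{\Omega_n}(w)\to K^{(j)}_\Omega(w)$.
So all three estimates pass to the limit. (In Theorem \ref{thm1} use
a radius $r'<r$ on $\Omega_n$, and let $r'\to r$ at the end.)

From now on $\Omega$ is bounded and smooth, $w=0$, and we write
$G=G_\Omega(\cdot,0)$, $c=c_\Omega(0)$, $\delta=\delta_\Omega(0)$.
For $s>0$ put
  $$\Gamma_s:=\{G=-s\},\ \ \ \ D_s:=\{-s<G<0\}.$$
The critical points of $G$ are the zeros of the holomorphic function
$G_z$, so they are isolated. Hence all but countably many $s$ are
regular, that is $\nabla G\neq 0$ on $\Gamma_s$. For these $s$ the set
$\Gamma_s$ is the smooth boundary of $\{G<-s\}$, and the flux of $G$
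through it is
\begin{equation}\label{flux}
  \int_{\Gamma_s}|\nabla G|\,d\sigma=2\pi.
\end{equation}
We will also use the co-area formula
\begin{equation}\label{coarea}
  \int_{D_s}\varphi\,d\lambda
   =\int_0^s\int_{\Gamma_t}\frac\varphi{|\nabla G|}\,d\sigma\,dt,
   \ \ \ \ \varphi\geq 0,
\end{equation}
where $\lambda$ is the area and $\sigma$ the arc length.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f\in\mathcal O(\Omega)$. For regular $s<M$ we have $|z|\geq r$ on
$\Gamma_s$, so
  $$2\pi|f(0)|=\left|\int_{\Gamma_s}\frac{f(z)}z\,dz\right|
     \leq\frac 1r\int_{\Gamma_s}|f|\,d\sigma.$$
Integrate over $0<s<M$. By \eqref{coarea}, the Cauchy--Schwarz
inequality and \eqref{flux},
  $$2\pi rM|f(0)|\leq\int_{D_M}|f|\,|\nabla G|\,d\lambda
     \leq\|f\|\sqrt{2\pi M},$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $z$ with $0<|z|<\delta/2$. The function
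  $$\zeta\longmapsto\big(G_\Omega(\zeta,z)-\log|\zeta-z|\big)
      -\big(G_\Omega(\zeta,0)-\log|\zeta|\big)$$
is harmonic in $\Omega$, and on $\partial\Omega$ it equals
$-\log|1-z/\zeta|\leq\log 2$. By the symmetry of $G_\Omega$ its value
at $0$ is $G(z)-\log(c|z|)$. The maximum principle gives
$G(z)\leq\log(2c|z|)\leq\log(c\delta)$, and it remains to apply Theorem
\ref{thm1} with $r=\delta/2$.
\end{proof}

With $f(z)/z^{j+1}$ in place of $f(z)/z$ the same lines give the upper
bound for higher derivatives,
  $$K^{(j)}_\Omega(0)\leq\frac{2^{2j+1}(j!)^2}
     {\pi\,\delta^{2j+2}\log(1/(c\delta))}.$$

\section{Proof of the lower bound}

We keep the assumptions and notation of the previous section,
and set $m:=j+1$.

\begin{proof}[Proof of Theorem \ref{thm3}]
For $k=1,\dots,m$ let $h_k\in C^\infty(\overline\Omega)$ be the
harmonic function equal to $z^{-k}$ on $\partial\Omega$. Then
$f_k:=\overline{\partial h_k/\partial\bar z}$ is holomorphic. For
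holomorphic $g\in C^\infty(\overline\Omega)$ Stokes' theorem gives
\begin{equation}\label{repr}
  \int_\Omega g\bar f_k\,d\lambda
   =\frac 1{2i}\int_{\partial\Omega}\frac{g(z)}{z^k}\,dz
   =\pi\,\frac{g^{(k-1)}(0)}{(k-1)!}.
\end{equation}
Choose constants $a_1,\dots,a_m$ with $a_m=1$ so that
$f:=\sum\bar a_kf_k$ is orthogonal to $f_1,\dots,f_{m-1}$. By
\eqref{repr} we have $f(z)=O(|z|^j)$ and
$\|f\|^2=\pi f^{(j)}(0)/j!$. Hence
$K_\Omega^{(j)}(0)\geq(j!/\pi)^2\|f\|^2$, and we have to show that
\begin{equation}\label{goal}
  \|f\|^2\geq\pi mc^{2m}.
\end{equation}

The function $u:=\sum a_k(z^{-k}-h_k)$ is harmonic in
$\Omega\setminus\{0\}$, vanishes on $\partial\Omega$, and satisfies
$u_{\bar z}=-\bar f$. For $s>0$ define
  $$A(s):=\int_{D_s}|u_z|^2d\lambda,\ \ \
    B(s):=\int_{D_s}|u_{\bar z}|^2d\lambda,\ \ \
    N(s):=\int_0^s(A+B)\,dt.$$
They are positive, because neither of the holomorphic functions
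$u_z$ and $f$ vanishes identically. Indeed, $u_z$ has a pole, and
if $f\equiv 0$ then $z^mu$ would be holomorphic in $\Omega$,
equal to $1$ at the origin and to $0$ on $\partial\Omega$.

We have $|u_z|^2+|u_{\bar z}|^2=(|u|^2)_{z\bar z}$, and $|u|^2$ vanishes
on $\partial\Omega$ together with its gradient. For regular $s$,
Fubini's theorem and Green's formula therefore give
\begin{equation}\label{N}
  N(s)=\int_{D_s}(s+G)\,(|u|^2)_{z\bar z}\,d\lambda
      =\frac 14\int_{\Gamma_s}|u|^2|\nabla G|\,d\sigma.
\end{equation}
Since $d(\bar uu_z\,dz)=2i|u_z|^2d\lambda$ and
$d(\bar uu_{\bar z}\,d\bar z)=-2i|u_{\bar z}|^2d\lambda$, Stokes'
theorem on $D_s$ yields
  $$A(s)\leq\frac 12\int_{\Gamma_s}|u|\,|u_z|\,d\sigma,\ \ \ \
    B(s)\leq\frac 12\int_{\Gamma_s}|u|\,|u_{\bar z}|\,d\sigma.$$
By \eqref{coarea} the function $A$ is locally absolutely continuous,
with $A'(s)=\int_{\Gamma_s}|u_z|^2|\nabla G|^{-1}d\sigma$ almost
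everywhere, and similarly for $B$. So \eqref{N} and the
Cauchy--Schwarz inequality show that almost everywhere
\begin{equation}\label{ode}
  A^2\leq NA',\ \ \ \ B^2\leq NB',\ \ \ \ N'=A+B.
\end{equation}

To integrate \eqref{ode}, fix $0<\theta<1$ and put
$E:=\theta A+(1-\theta)B$. Then
  $$NE'\geq\theta A^2+(1-\theta)B^2=N'E-AB,$$
that is $(N/E)'\leq AB/E^2$. As $A$ and $B$ increase, we have
$N\leq s(A+B)$, so $N/E\to 0$ when $s\to 0$. Therefore
  $$\frac{N(s)}{E(s)}\leq\int_0^s\frac{AB}{E^2}\,dt.$$
Now integrate over $0<\theta<1$. Since
$\int_0^1E^{-2}d\theta=1/(AB)$, the right-hand side becomes $s$.
Whenever $A(s)>B(s)$ we thus obtain
\begin{equation}\label{mean}
  N\,\frac{\log A-\log B}{A-B}\leq s,
\end{equation}
and in particular $\log(A/B)\leq sA/N$. The last inequality is trivial
when $A\leq B$. Consequently, for all $s>0$,
\begin{equation}\label{last}
  \|f\|^2\geq B\geq A\,e^{-sA/N}.
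\end{equation}

Finally we let $s\to\infty$. Near the origin
$G=\log(c|z|)+O(|z|)$ and
  $$|u|^2=|z|^{-2m}\big(1+O(|z|)\big),\ \ \ \
    |u_z|^2=m^2|z|^{-2m-2}\big(1+O(|z|)\big).$$
With $\rho:=e^{-s}/c$, the set $\{G\leq-s\}$ lies between two discs
centered at $0$ with radii $\rho(1+O(\rho))$. Using polar coordinates
for $A$, and \eqref{N} with \eqref{flux} for $N$, we find
  $$A(s)=\pi m\rho^{-2m}\big(1+O(\rho)\big),\ \ \ \
    N(s)=\frac\pi 2\,\rho^{-2m}\big(1+O(\rho)\big).$$
Hence $sA/N=2ms+O(se^{-s})$. The right-hand side of \eqref{last}
therefore tends to $\pi mc^{2m}$, which proves \eqref{goal}.
\end{proof}

The unit disc shows why the constant is sharp. There
$u=z^{-m}-\bar z^m$, $A/B=e^{2ms}$ and $A-B=2mN$, so \eqref{mean} is an
equality for every $s$.

\begin{thebibliography}{99}

\bibitem{A} {\sc L.\,V. Ahlfors}, {\sl Conformal Invariants: Topics in
Geometric Function Theory}, McGraw-Hill, 1973

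\bibitem{B} {\sc S. Bergman}, {\sl The Kernel Function and Conformal
Mapping}, 2nd ed., Math. Surveys 5, Amer. Math. Soc., 1970

\bibitem{BL} {\sc B. Berndtsson, L. Lempert}, {\sl A proof
of the Ohsawa-Takegoshi theorem with sharp estimates},
J. Math. Soc. Japan 68 (2016), 1461--1472

\bibitem{Binv} {\sc Z. B\l ocki}, {\sl Suita conjecture and the
Ohsawa-Takegoshi extension theorem}, Invent. Math. 193 (2013),
149--158

\bibitem{Blb} {\sc Z. B\l ocki}, {\sl A lower bound for the Bergman
kernel and the Bourgain-Milman inequality}, Geometric Aspects
of Functional Analysis, Lect. Notes in Math. 2116, pp. 53--63,
Springer, 2014

\bibitem{BZ} {\sc Z. B\l ocki, W. Zwonek}, {\sl One dimensional
estimates for the Bergman kernel and logarithmic capacity},
Proc. Amer. Math. Soc. 146 (2018), 2489--2495, arXiv:1703.09297

\bibitem{Cm} {\sc T. Carleman}, {\sl Sur une in\'egalit\'e
diff\'erentielle dans la th\'eorie des fonctions analytiques},
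C. R. Acad. Sci. Paris 196 (1933), 995--997

\bibitem{C} {\sc L. Carleson}, {\sl Selected Problems on
Exceptional Sets}, Van Nostrand, 1967

\bibitem{DHL} {\sc F. Deng, G. Huang, K. Liu}, {\sl Period bounds for
Bergman kernel variation and the Suita defect}, arXiv:2611.09341

\bibitem{GMY} {\sc Q. Guan, Z. Mi, Z. Yuan}, {\sl Concavity property of
minimal $L^2$ integrals with Lebesgue measurable gain II},
arXiv:2211.00473

\bibitem{GZ} {\sc Q. Guan, X. Zhou}, {\sl A solution of an $L^2$
extension problem with an optimal estimate and applications},
Ann. of Math. 181 (2015), 1139--1208

\bibitem{MY} {\sc F. Maitani, H. Yamaguchi}, {\sl Variation
of Bergman metrics on Riemann surfaces}, Math. Ann. 330 (2004),
477--489

\bibitem{R} {\sc T. Ransford}, {\sl A least-squares lower bound for
capacity}, arXiv:2610.24702

\bibitem{S} {\sc N. Suita}, {\sl Capacities and kernels on Riemann
surfaces}, Arch. Ration. Mech. Anal. 46 (1972), 212--217

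\bibitem{WL} {\sl The weight-lowering technique and the
Ohsawa-Takegoshi extension theorem}, preprint, arXiv:2612.27301

\end{thebibliography}
\end{document}
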